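\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\centerline{\bf Modular classes of pull-back Lie algebroids by a trace computation}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}
We give a short proof of the theorem of Kosmann-Schwarzbach,
Laurent-Gengoux and Weinstein that a pull-back morphism of Lie
algebroids covering a transverse map has vanishing modular class. It
uses the chain rule and the trace of a block triangular matrix, and
requires neither a splitting theorem nor a separate treatment of
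submersions. The same computation determines the modular class of any
morphism satisfying two constant rank conditions.

\section*{Introduction}

The modular class of a Lie algebroid was proposed by Weinstein \cite{W}
and studied by Evens, Lu and Weinstein \cite{ELW}. The failure of a
morphism to preserve it is measured by a relative class, which was
introduced in \cite{GMM} \cite{KW} over a fixed base, and by
Kosmann-Schwarzbach, Laurent-Gengoux and Weinstein \cite{KLW} in
general. The central result of \cite{KLW}, Theorem 3.10, states that
this class vanishes for a pull-back morphism whose base map is
transverse to the anchor.

We know of two proofs. The original one treats submersions by a
computation with multivectors, and reduces the general case to that one
by means of Dufour's splitting theorem \cite{D} and a lemma on
compositions. Frejlich's proof \cite{F}, which also covers the higher
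characteristic classes, treats submersions by constructing adapted
connections and metrics. It then treats embeddings by the normal form
theorem of \cite{BLM}, and factors a general map through its graph.

In this paper we work directly with the short exact sequence that
defines the pull-back. A section of the pull-back acts locally on all
three terms, compatibly with the maps, and the theorem is the
additivity of the trace.

The exact sequence and the resulting isomorphism of line bundles are
those of \cite{KLW}. The view of the canonical representation as the
determinant of an action up to homotopy on the anchor complex goes back
to \cite{ELW}, and our sequence is the mapping cone of a map of such
complexes. Related arguments occur in Grabowski's study of the relative
modular class of a subalgebroid \cite{G} and in the conormal adjunction
for $Q$-submanifolds used by Vaintrob \cite{V}. An adjunction formula
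applied to the graph would give another route to the theorem. Ours is
close to it in spirit, but involves no product algebroid and no
extension of sections off a submanifold.

In Section \ref{first}, we recall the definitions and fix the notation.
Section \ref{second} contains the whole proof, which consists of one
identity (Lemma \ref{key}) and the evaluation of two traces (Theorem
\ref{main}). In Section \ref{third}, which is not needed for that proof,
we drop the assumption of exactness (Theorem \ref{regular}) and recover
the counter-example and the formulas for extensions given in \cite{KLW}.

\bigskip

\noindent{\it Conventions.}
We work in the smooth real category. We write $\det F$ for the top
exterior power of a vector bundle $F$, $\phi^!F$ for its pull-back by a
map $\phi$, and $u\cdot h$ for the derivative of a scalar or
vector-valued function $h$ along a vector field $u$. The anchor and the
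differential of a Lie algebroid $A$ are $\rho_A$ and $d_A$. Statements
of \cite{KLW} are numbered as in its arXiv version.

\section{Morphisms and modular classes}\label{first}

\subsection{Derivations and determinants}

A {\em derivation} of a vector bundle $F\to M$ over a vector field $u$
is an $\mathbb R$-linear operator $D$ on sections such that
$D(hs)=hDs+(u\cdot h)s$ for all functions $h$. Derivations over the same
$u$ extend by the Leibniz rule to duals, tensor products and exterior
powers. If $(s_1,\dots,s_k)$ is a local frame, then $D$ multiplies
$s_1\wedge\dots\wedge s_k$ by the trace of the matrix that expresses the
$Ds_i$ in this frame.

An exact sequence of vector bundles $0\to F_1\to F_2\to F_3\to 0$
determines an isomorphism
$$
\kappa:\det F_1\otimes\det F_3\longrightarrow\det F_2\ ,
$$
the exterior product of the first factor with any lift of the second.

\begin{lemma}\label{trace}
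If $F_1$, $F_2$, $F_3$ carry derivations over the same vector field
which commute with the maps of the sequence, then $\kappa$ intertwines
the induced derivations.
\end{lemma}

\begin{proof}
Take a local frame of $F_1$, followed by lifts of a local frame of
$F_3$. In this frame the matrix of the derivation of $F_2$ is block
triangular, and its diagonal blocks are the matrices of the other two
derivations. Its trace is therefore the sum of their traces.
\end{proof}

\subsection{Modular classes}

We follow \cite{ELW}. A representation of a Lie algebroid $A\to M$ on a
line bundle $L$ assigns to each section $a$, in a $C^\infty(M)$-linear
and bracket-preserving way, a derivation $D_a$ of $L$ over $\rho_Aa$.
Equivalently, it assigns to each nowhere-vanishing local section
$\lambda$ a $d_A$-cocycle $\theta_\lambda$, defined by
$D_a\lambda=\langle\theta_\lambda,a\rangle\lambda$, subject to the rule
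\begin{equation}\label{rescale}
\theta_{h\lambda}=\theta_\lambda+d_A\log|h|\ .
\end{equation}
Thus an isomorphism of line bundles intertwines two representations as
soon as, near each point, it preserves the cocycle of one such section.

Choose a metric on $L$. Its local unit sections are unique up to sign,
so their cocycles define a global one. The class of this cocycle in
$H^1(A)$ does not depend on the metric, and is denoted by $\ch L$. It is
half the class of $L\otimes L$, so this definition agrees with that of
\cite{ELW} \cite{KLW} whether or not $L$ is orientable.

The {\em modular class} of $A$ is $\Mod A=\ch L^A$, where
$L^A=\det A\otimes\det T^*M$ and
$$
D_a(\omega\otimes\mu)=[a,\omega]\otimes\mu+
\omega\otimes\mathcal L_{\rho_Aa}\,\mu\ .
$$
Here $[a,\omega]$ denotes the action on $\det A$ of the derivation
$[a,\cdot\,]$. The cocycles $\theta_\lambda$ of $L^A$ are called {\em
modular cocycles}.

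A {\em morphism} from $A\to M$ to $B\to N$ is a vector bundle map
$\Phi$, covering a map $\phi:M\to N$, whose pull-back operator on forms
satisfies $d_A\Phi^*=\Phi^*d_B$. Its {\em modular class} is
$$
\Mod\Phi=\Mod A-\Phi^*(\Mod B)\ .
$$
We let $A$ act on $\phi^!L^B$ by assigning the cocycle
$\Phi^*\theta_\lambda$ to the section $\phi^!\lambda$. This is
consistent with \eqref{rescale} because $\Phi^*$ commutes with the
differentials. Pulling back a metric shows that
$\ch(\phi^!L^B)=\Phi^*(\Mod B)$.

\subsection{Pull-back morphisms}\label{pullbacks}

To a morphism $\Phi$ we attach the sequence of vector bundles over $M$
\begin{equation}\label{cone}
0\longrightarrow A\stackrel{j}{\longrightarrow}
E=\phi^!B\oplus TM\stackrel{p}{\longrightarrow}\phi^!TN
\longrightarrow 0\ ,
\end{equation}
where $ja=(\Phi a,\rho_Aa)$ and $p(b,u)=(T\phi)u-\rho_Bb$.

For local computations, fix an open set $V\subset N$ with coordinates
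$y_1,\dots,y_n$ and a frame $b_1,\dots,b_r$ of $B$, and an open set
$U\subset\phi^{-1}(V)$ with coordinates $x_1,\dots,x_m$. Functions and
sections on $V$ are pulled back to $U$ without change of notation. For
any two sections $e=(\sum_if_ib_i,u)$ and $e'=(\sum_kg_kb_k,v)$ of $E$
over $U$, set
\begin{equation}\label{bracket}
[e,e']=\Big(\sum_{i,k}f_ig_k[b_i,b_k]
+\sum_k(u\cdot g_k-v\cdot f_k)\,b_k\ ,\ [u,v]\Big)\ .
\end{equation}
This expression depends in general on the frame. We need only the
evident fact that $[e,\cdot\,]$ is a derivation of $E|_U$ over $u$.

Evaluating $d_A\Phi^*=\Phi^*d_B$ on the functions $y_l$ gives the first
of the relations
\begin{equation}\label{morphism}
p\circ j=0\ ,\qquad j[a,a']=[ja,ja']\ .
\end{equation}
Evaluating it on the frame dual to $(b_k)$ gives the
$\phi^!B$-component of the second, whose $TM$-component says that
$\rho_A$ preserves brackets.

The map $\phi$ is {\em admissible} if $p$ has constant rank. In that
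case \eqref{bracket}, restricted to sections of $\ker p$, is independent
of the frame and defines the {\em pull-back Lie algebroid}
$\phi^{!!}B=\ker p$ of Higgins and Mackenzie \cite{HM}, whose anchor is
the projection to $TM$. One calls $\Phi$ a {\em pull-back morphism} if
it is the composition of an isomorphism $A\to\phi^{!!}B$ over $M$ with
the projection to $B$. This isomorphism preserves anchors, so it is $j$.
Finally, $\phi$ is {\em transverse} to $B$ if $p$ is onto.

Therefore $\Phi$ is a pull-back morphism covering a transverse map
exactly when \eqref{cone} is exact.

\section{Pull-backs by transverse maps}\label{second}

\subsection{An identity for the bracket}

In the coordinates $y$, the map $\phi|_U$, the sections of $\phi^!TN$
over $U$ and the vector fields $X_i=\rho_Bb_i$ are $\mathbb R^n$-valued
functions. Let $J_i$ be the Jacobian matrix of $X_i$ with respect to
$y$. For $e=(\sum_if_ib_i,u)$, we have
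$p(e)=u\cdot\phi-\sum_if_iX_i$, and we define a derivation of $\phi^!TN$
over $u$ by
\begin{equation}\label{nabla}
\nabla_ew=u\cdot w-\sum_if_iJ_iw\ .
\end{equation}

\begin{lemma}\label{key}
For all sections $e$ and $e'$ of $E$ over $U$,
$$
p[e,e']=\nabla_e\,p(e')-\nabla_{e'}\,p(e)\ .
$$
\end{lemma}

\begin{proof}
By the chain rule, $u\cdot X_k=J_k(u\cdot\phi)$, whence
\begin{align*}
\nabla_e\,p(e')={}&u\cdot(v\cdot\phi)-\sum_k(u\cdot g_k)X_k
+\sum_{i,k}f_ig_kJ_iX_k\\
&-\sum_k\big(g_kJ_k(u\cdot\phi)+f_kJ_k(v\cdot\phi)\big)\ .
\end{align*}
The second line is symmetric in $e$ and $e'$. Therefore
$\nabla_e\,p(e')-\nabla_{e'}\,p(e)$ equals
$$
[u,v]\cdot\phi-\sum_k(u\cdot g_k-v\cdot f_k)X_k
-\sum_{i,k}f_ig_k(J_kX_i-J_iX_k)\ .
$$
Since $J_kX_i-J_iX_k=[X_i,X_k]=\rho_B[b_i,b_k]$, this is $p[e,e']$.
\end{proof}

\subsection{The vanishing theorem}

\begin{theorem}\label{main}
Let $\Phi$ be a pull-back morphism from $A\to M$ to $B\to N$, covering a
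map $\phi$ transverse to $B$. Then $L^A$ and $\phi^!L^B$ are canonically
isomorphic representations of $A$. In particular, $\Mod\Phi=0$.
\end{theorem}

\begin{proof}
The exact sequence \eqref{cone} gives an isomorphism over $M$,
$$
\kappa:\det A\otimes\phi^!\det TN\longrightarrow
\det E=\phi^!\det B\otimes\det TM\ .
$$
Tensoring with $\det T^*M\otimes\phi^!\det T^*N$, we obtain an
isomorphism $\ell:L^A\to\phi^!L^B$. It suffices to show that $\ell$
intertwines the representations over each set $U$ as in Section
\ref{pullbacks}.

Write $\sigma=b_1\wedge\dots\wedge b_r$. Let $dx$, $dy$ be the
coordinate volume forms, and $\partial_x$, $\partial_y$ the dual
multivectors. Define $\omega$ by
$\kappa(\omega\otimes\partial_y)=\sigma\wedge\partial_x$, so that
$\ell(\omega\otimes dx)=\sigma\otimes dy$. If $[b_i,\sigma]=t_i\sigma$,
the modular cocycle $\beta$ of $\sigma\otimes dy$ is given by
$$
\langle\beta,b_i\rangle=t_i+\tr J_i\ .
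$$
We must show that the modular cocycle of $\omega\otimes dx$ is
$\Phi^*\beta$.

Let $a$ be a section of $A$ over $U$, and $e=ja=(\sum_if_ib_i,u)$. The
derivations $[a,\cdot\,]$, $[e,\cdot\,]$ and $\nabla_e$ of the three
terms of \eqref{cone} all lie over $u$. They commute with $j$ by
\eqref{morphism}, and with $p$ by Lemma \ref{key}, since $p(e)=0$. By
\eqref{bracket},
$$
[e,(b_k,0)]=\Big(\sum_if_i[b_i,b_k],\,0\Big)\ ,\qquad
\Big[e,\Big(0,\frac{\partial}{\partial x_s}\Big)\Big]
=-\Big(\sum_i\frac{\partial f_i}{\partial x_s}\,b_i,\,
\frac{\partial u}{\partial x_s}\Big)\ ,
$$
and by \eqref{nabla} the matrix of $\nabla_e$ in the coordinate frame is
$-\sum_if_iJ_i$. Taking traces,
\begin{equation}\label{traces}
[e,\sigma\wedge\partial_x]=\Big(\sum_if_it_i-\dv u\Big)\,
\sigma\wedge\partial_x\ ,\qquad
\nabla_e\partial_y=-\Big(\sum_if_i\tr J_i\Big)\,\partial_y\ .
\end{equation}
Lemma \ref{trace} now yields
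$$
[a,\omega]=\Big(\sum_if_i(t_i+\tr J_i)-\dv u\Big)\,\omega
=\big(\langle\Phi^*\beta,a\rangle-\dv u\big)\,\omega\ .
$$
Since $\mathcal L_u\,dx=(\dv u)\,dx$, we conclude that
$D_a(\omega\otimes dx)=\langle\Phi^*\beta,a\rangle\,\omega\otimes dx$.
\end{proof}

\section{The case of a regular morphism}\label{third}

\subsection{A formula for the modular class}

Call a morphism $\Phi$ {\em regular} if both $j$ and $p$ have constant
rank. The cohomology of \eqref{cone} then consists of three vector
bundles,
$$
K^0=\ker j\ ,\qquad K^1=\ker p/\im j\ ,\qquad K^2=\coker p\ .
$$
The following formula is analogous to the one given by Mehta \cite{M}
for regular representations up to homotopy of Lie groupoids.

\begin{theorem}\label{regular}
Let $\Phi$ be a regular morphism. The local derivations $[a,\cdot\,]$,
$[ja,\cdot\,]$ and $\nabla_{ja}$ induce global representations of $A$ on
$\det K^0$, $\det K^1$ and $\det K^2$, and
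$$
\Mod\Phi=\ch(\det K^0)-\ch(\det K^1)+\ch(\det K^2)\ .
$$
\end{theorem}

\begin{proof}
Neither the commutation of these derivations with $j$ and $p$ nor
\eqref{traces} used the exactness of \eqref{cone}. The derivations thus
preserve the kernels and images of $j$ and $p$. Apply Lemma \ref{trace}
to the four sequences
$$
\begin{array}{ll}
0\to K^0\to A\to\im j\to0\ ,\quad&0\to\im j\to\ker p\to K^1\to0\ ,\\[2pt]
0\to\ker p\to E\to\im p\to0\ ,\quad&0\to\im p\to\phi^!TN\to K^2\to0\ .
\end{array}
$$
We obtain a global isomorphism
$$
\det A\otimes(\det E)^*\otimes\phi^!\det TN\simeq
\det K^0\otimes(\det K^1)^*\otimes\det K^2
$$
which intertwines the local derivations. The left-hand side is
$L^A\otimes(\phi^!L^B)^*$, and \eqref{traces} shows that its derivation
is the action of $a$ in this representation, whose class is $\Mod\Phi$.

The operators on $K^0$ and $K^1$ come from the brackets of $A$ and
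$\phi^{!!}B$, and so are globally defined. They are $C^\infty(M)$-linear
in $a$, because $\rho_A$ vanishes on $K^0$ and because
$[h\,ja,e']-h[ja,e']$ is a multiple of $ja$. By the Jacobi identity they
are representations. The isomorphism above then identifies the operators
on $\det K^2$ with those of a tensor product of representations. Hence
they too form a global representation, and the formula follows from the
additivity of $\ch$.
\end{proof}

\subsection{Examples}

\subsubsection{Pull-backs by admissible maps}
For a pull-back morphism covering any admissible map, $K^0=K^1=0$.
Therefore
$$
\Mod\Phi=\ch(\det K^2)\ ,\qquad
K^2=\phi^!TN\big/\big(T\phi(TM)+\rho_B(\phi^!B)\big)\ .
$$
In the counter-example of \cite[Section 3.3]{KLW}, $B$ is spanned by
$X=\partial_\theta+z\partial_z$ on the cylinder $S^1\times\mathbb R$,
and $M$ is the circle $z=0$. The class of $\partial_z$ spans $K^2$, and
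$\nabla_e\partial_z=-\partial_z$ for $e=(X,\partial_\theta)$. Thus
$\Mod\Phi=-[d\theta]$, the value found there.

\subsubsection{Base-preserving morphisms of constant rank}
When $\phi$ is the identity, $p$ is onto, $\ker p$ is identified with
$B$, and $j$ with $\Phi$. If $\Phi$ has constant rank, we obtain
$$
\Mod\Phi=\ch(\det\ker\Phi)-\ch(\det\coker\Phi)\ .
$$
The sections of $\ker\Phi$ act by zero on $\coker\Phi$. If the fibers of
$\ker\Phi$ are unimodular Lie algebras, these sections also act by zero
on $\det\ker\Phi$. Both representations then descend to the image of
$\Phi$, and the formula becomes Theorem 4.7 of \cite{KLW}, or Theorem
4.5 when $\Phi$ is onto.

\end{document}
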